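\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.3cm]{geometry}

\numberwithin{equation}{subsection}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oca}{\mathcal{O}}
\newcommand{\Qca}{\mathcal{Q}}
\newcommand{\Gca}{\mathcal{G}}
\newcommand{\Hca}{\mathcal{H}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\As}{\mathsf{As}}
\newcommand{\Cyc}{\mathsf{Cyc}}
\newcommand{\Nil}{\mathsf{Nil}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ffr}{\mathfrak{f}}

\title{Generic operads, Koszulity, and the Golod--Shafarevich bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the operads defined by $g$ binary operations and $r$ multilinear
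identities of degree three. We show that a generic operad of this kind is
Koszul if and only if $r \leq g^2/3$ or $r \geq 5g^2/3$. The same constant
governs nilpotence: no such operad is nilpotent when $r \leq g^2/3$, and a
generic one is nilpotent as soon as $r \geq (\sqrt{g}+3)^4/3$. The
Golod--Shafarevich bound for quadratic operads is therefore asymptotically
sharp. Our main tool is a construction turning any finite-dimensional
quadratic algebra into a nilpotent operad with few identities. Finally, we
show that nonsymmetric operads behave differently: they obey the same bound,
but none of them is nilpotent when $r \leq 11g^2/32$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Koszul duality~\cite{GK94} ties the homological algebra of an operad to the
combinatorics of trees. It gives a functional equation between Hilbert
series, and Koszulity can often be established by a convergent rewrite
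rule~\cite{Hof10,DK10}. Many families of operads have been studied in this
way. For instance, Giraudo~\cite{Gir16} attaches to each finite poset $\Qca$
a binary and quadratic operad $\As(\Qca)$, counts its relations, and proves
that it is Koszul when $\Qca$ is a forest.
\medskip

The relations of such operads are very special. This raises a more basic
question: which properties of an operad are dictated by the mere numbers of
its generators and relations?
\medskip

For quadratic associative algebras with $n$ generators and $s$ relations,
the answer is governed by the constant $1/4$. A generic such algebra is
Koszul exactly when $s \leq n^2/4$ or $s \geq 3n^2/4$
(see~\cite{Ani87} and~\cite[Chapter~6]{PP05}). By the Golod--Shafarevich
inequality~\cite{GS64}, it is infinite-dimensional when $s \leq n^2/4$.
Wisliceny~\cite{Wis90} proved that this bound is asymptotically sharp, and
Iyudu and Shkarin~\cite{IS12} constructed finite-dimensional examples for all
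$s > (n^2+n)/4$.
\medskip

For operads, inequalities of Golod--Shafarevich type were obtained by
Piontkovski~\cite{Pio09} and by Dotsenko~\cite{Dot12}. Khoroshkin and
Piontkovski~\cite[Expectation~1]{KP15} expect the Hilbert series of a generic
finitely presented operad to be differentially algebraic. To our knowledge,
neither the range where a generic quadratic operad is Koszul nor the optimal
constant in the Golod--Shafarevich bound has been determined.
\medskip

We determine both for operads defined by $g$ binary operations and $r$
multilinear identities of degree three. The constant is $1/3$ (see
Table~\ref{tab:results}). As a consequence, the Hilbert series of a generic
operad is algebraic for all but $O(g^{3/2})$ of the $2g^2+1$ possible values
of~$r$.
\begin{table}[ht]
\centering
\begin{tabular}{c|c|c}
Condition on $r$ & Property of the operad & Statement \\ \hline \hline
$r \leq g^2/3$ or $r \geq 5g^2/3$ & Koszul if generic
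  & Theorem~\ref{thm:koszul} \\ \hline
$g^2/3 < r < 5g^2/3$ & Not Koszul if generic
  & Theorem~\ref{thm:koszul} \\ \hline
$r \leq g^2/3$ & Never nilpotent & Proposition~\ref{prop:gs} \\ \hline
$r \geq (\sqrt{g}+3)^4/3$ & Nilpotent if generic
  & Theorem~\ref{thm:sharp} \\ \hline
$r \leq 11g^2/32$ & Never nilpotent if nonsymmetric
  & Theorem~\ref{thm:ns}
\end{tabular}
\bigskip
\caption{Properties of an operad with $g$ binary operations and $r$
identities of degree three.}
\label{tab:results}
\end{table}

Let us explain where the constant comes from on the nilpotent side. One
obtains a nilpotent operad by imposing the relations of a finite-dimensional
algebra along every edge of every tree. This costs about $g^2/2$ identities.
It would be enough to impose them between each node and just one of its
children, provided that this child carries a large subtree. If each child is
chosen with a frequency proportional to its size, one third of the identities
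is saved. An identity cannot depend on the sizes of its arguments, but its
leading term can. We obtain the right leading terms by weighting each tree by
the product of the sizes of its subtrees.
\medskip

This saving needs identities which permute their variables. In the
nonsymmetric setting of~\cite{Gir16}, we show that the constant $1/3$ cannot
be reached. There is then a range of positive density where generic operads
are neither nilpotent nor Koszul.
\medskip

The text is arranged as follows. Section~\ref{sec:definitions} defines generic
operads and proves the form of the Golod--Shafarevich inequality that we need.
Section~\ref{sec:koszul} determines when a generic operad is Koszul, by means
of a rewrite rule on trees. Section~\ref{sec:nilpotent} contains the
construction from algebras to operads (Theorem~\ref{thm:transfer}) and the
sharpness of the bound. Section~\ref{sec:ns} deals with nonsymmetric operads.
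\bigskip

{\it Notations and conventions.}
The ground field is $\C$, and $[n]$ is the set $\{1,\dots,n\}$. Operads are
symmetric unless stated otherwise. For power series, $f \preccurlyeq f'$ means
that $f'-f$ has nonnegative coefficients. The Hilbert series of a graded vector
space $M$ is $\Hca_M(t) := \sum_d \dim M_d\, t^d$.

\section{Definitions and elementary lemmas} \label{sec:definitions}
We fix here our terminology, which follows~\cite{LV12}, and we establish the
numerical lemmas shared by the next sections.

\subsection{Operads defined by identities}

\subsubsection{Trees and identities}
Fix $g \geq 1$. Let $\Free$ be the free operad on $g$ binary operations
$\mu_1,\dots,\mu_g$ without any symmetry. The space $\Free(n)$ has a basis
formed by the planar binary trees whose leaves are labeled bijectively by
$[n]$ and whose internal nodes are labeled by the $\mu_i$. We say {\em node}
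for internal node. The space $V := \Free(2)$ has dimension $2g$, and
$\Free(3)$ is a free $\C[S_3]$-module of rank $2g^2$.
\medskip

An {\em identity} is an element of $\Free(3)$. A family of identities
generates a submodule $R$ of $\Free(3)$ and {\em defines} the operad
$\Oca := \Free/\langle R \rangle$. The ideal $\langle R \rangle$ is spanned by
the {\em instances} of the identities. These are obtained by substituting
trees for the three variables and grafting the result on a leaf of a tree.
The {\em Hilbert series} of $\Oca$ is
\begin{equation}
  f_\Oca(t) := \sum_{n \geq 1} \dim \Oca(n)\, \frac{t^n}{n!}.
\end{equation}
The operad $\Oca$ is {\em nilpotent} if $\Oca(n) = 0$ for some $n$. Then
$\Oca(n') = 0$ for all $n' \geq n$, because every tree with $n+1$ leaves is
obtained by grafting a generator on a tree with $n$ leaves.

\subsubsection{Koszul duality}
The Koszul dual $\Oca^!$ is defined by the annihilator $R^\perp$ of $R$ for the
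usual pairing on $\Free(3)$. We use the following facts
from~\cite{GK94} and~\cite[Chapter~7]{LV12}. The operad $\Oca$ is Koszul if
and only if $\Oca^!$ is, and in this case
\begin{equation} \label{equ:gk}
  f_{\Oca^!}\left(-f_\Oca(t)\right) = -t.
\end{equation}
When $\Oca^!(4) = 0$, the Koszul complex of $\Oca$ reduces to
\begin{equation} \label{equ:complex}
  0 \to R \circ \Oca \xrightarrow{\;\partial\;} V \circ \Oca \to \Oca \to 0,
\end{equation}
and $\Oca$ is Koszul if and only if~\eqref{equ:complex} is exact in all
arities $n \geq 2$. Here $\circ$ is the composition product. The map
$\partial$, which is defined for any $\Oca$, substitutes three elements of
$\Oca$ in an identity and evaluates in $\Oca$ everything but the root.

\subsection{Generic operads}
Let $0 \leq r \leq 2g^2$. We say that $\Oca$ has {\em type} $(g,r)$ if
$R \simeq \C[S_3]^r$. Such submodules $R$ form an irreducible variety
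$\Gca(g,r)$, which is a product of three Grassmannians, one for each
irreducible representation of $S_3$. The map $R \mapsto R^\perp$ is an
isomorphism from $\Gca(g,r)$ to $\Gca(g,2g^2-r)$.
\medskip

An operad $\Oca$ of type $(g,r)$ is {\em generic} if, for every $n$, both
$\dim \Oca(n)$ and $\dim \Oca^!(n)$ take their smallest possible values on
$\Gca(g,r)$. These dimensions are upper semicontinuous. Hence, all points of
$\Gca(g,r)$ outside a countable union of proper closed subsets are generic.
The Koszul dual of a generic operad of type $(g,r)$ is generic of type
$(g,2g^2-r)$.

\begin{Lemma} \label{lem:minimal}
Let $\Oca'$ be defined by at most $r$ identities, with $r \leq 2g^2$. Then
$\Oca'$ has a quotient of type $(g,r)$. In particular,
$f_\Oca \preccurlyeq f_{\Oca'}$ for any generic $\Oca$ of type $(g,r)$.
\end{Lemma}
\begin{proof}
The module of relations of $\Oca'$ is a quotient of $\C[S_3]^r$. By
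semisimplicity, it is contained in a submodule of $\Free(3)$ isomorphic to
$\C[S_3]^r$.
\end{proof}

The next lemma uses a version with several operations of the anti-associative
operad studied in~\cite{MR15}.

\begin{Lemma} \label{lem:anti}
If $\Oca$ is generic of type $(g,r)$, then $\Oca(4) = 0$ when $r \geq g^2$,
and $\Oca^!(4) = 0$ when $r \leq g^2$.
\end{Lemma}
\begin{proof}
Consider the $g^2$ identities
\begin{equation} \label{equ:anti}
  \mu_j(\mu_i(x_1,x_2),x_3) + \mu_i(x_1,\mu_j(x_2,x_3)),
  \qquad i,j \in [g].
\end{equation}
They say that a rotation preserving the infix reading of the labels changes
the sign of a tree. Every tree with four leaves lies on a cycle of five such
rotations, so that it equals its opposite. The first assertion follows from
Lemma~\ref{lem:minimal}, and the second one by duality.
\end{proof}

\subsection{The Golod--Shafarevich inequality}
The following lemma and proposition adapt the classical argument
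of~\cite{GS64}; compare with~\cite{Pio09,Dot12}.

\begin{Lemma} \label{lem:gs}
Let $\Oca$ be of type $(g,r)$ and set $f := f_\Oca$. The sequence
$R \circ \Oca \to V \circ \Oca \to \Oca \to 0$ is exact in arities
$n \geq 2$, and
\begin{equation} \label{equ:gs}
  f - g f^2 + r f^3 = t + \sum_{n \geq 3} \dim (\ker \partial)(n)\,
  \frac{t^n}{n!}.
\end{equation}
\end{Lemma}
\begin{proof}
In arities $n \geq 2$, we have $\Free = V \circ \Free$. An instance of an
identity either lies inside one of the two subtrees of the root, or involves
the root. The quotient by the instances of the first kind is $V \circ \Oca$,
and those of the second kind span the image of $\partial$. This proves
exactness. The exponential generating series of $V \circ \Oca$ and
$R \circ \Oca$ are $g f^2$ and $r f^3$, which gives~\eqref{equ:gs}.
\end{proof}

\begin{Proposition} \label{prop:gs}
An operad defined by $r \leq g^2/3$ identities is not nilpotent.
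\end{Proposition}
\begin{proof}
By Lemma~\ref{lem:minimal}, we can assume that the operad has type $(g,r)$.
If it is nilpotent, then $f$ is a polynomial, and $f(t_0) = 1/g$ for some
$t_0 > 0$. Differentiating~\eqref{equ:gs} at $t_0$ gives
$f'(t_0)\,(3r/g^2 - 1) \geq 1$. Since $f'(t_0) > 0$, we get $r > g^2/3$.
\end{proof}

Let $N_{g,r}(t)$ be the unique power series without constant term such that
\begin{equation} \label{equ:N}
  N_{g,r} - g N_{g,r}^2 + r N_{g,r}^3 = t.
\end{equation}

\begin{Lemma} \label{lem:criterion}
Let $\Oca$ be an operad of type $(g,r)$ such that $\Oca^!(4) = 0$.
\begin{enumerate}
\item[(i)] If $f_\Oca \preccurlyeq N_{g,r}$, then $f_\Oca = N_{g,r}$ and
$\Oca$ is Koszul.
\item[(ii)] If $r > g^2/3$, then $\Oca$ is not Koszul.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Assume that $f := f_\Oca$ and $N_{g,r}$ agree in degrees less than $n$.
By~\eqref{equ:gs} and~\eqref{equ:N}, the coefficient of $t^n$ in
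$f - N_{g,r}$ is $\dim(\ker \partial)(n)/n!$. By hypothesis it is nonpositive,
so it vanishes. By induction, $f = N_{g,r}$ and $\partial$ is injective.
Hence~\eqref{equ:complex} is exact in arities $n \geq 2$.
\smallskip

(ii) We have $f_{\Oca^!}(t) = t + g t^2 + r t^3$. If $\Oca$ is Koszul,
then~\eqref{equ:gk} gives $f_\Oca = N_{g,r}$, so that $N_{g,r}$ has
nonnegative coefficients. Since $r > g^2/3$, the polynomial
$y - g y^2 + r y^3$ has a positive derivative on the real line, and its
inverse is analytic at every real point. By Pringsheim's theorem, $N_{g,r}$ is
entire. But~\eqref{equ:N} gives $|N_{g,r}(t)| = O(|t|^{1/3})$ at infinity, so
that $N_{g,r}$ is constant. This is a contradiction.
\end{proof}

\section{Generic operads and Koszulity} \label{sec:koszul}
By Lemma~\ref{lem:criterion}, the Koszulity of a generic operad follows from
an upper bound on the dimensions of one example. We construct such an example
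for every $r \leq g^2/3$.

\subsection{Cyclic identities}

\subsubsection{Construction}
Assume that $3r \leq g^2$. Choose a set $\Pi$ of $3r$ elements of $[g]^2$, and
index them as $p(s,j)$ with $s \in [r]$ and $j \in \Z/3\Z$. For $p = (i,i')$,
write
\begin{equation}
  [a,b,c]_p := \mu_i(a,\mu_{i'}(b,c)).
\end{equation}
Let $\Cyc$ be the operad defined by the $r$ identities
\begin{equation} \label{equ:cyclic}
  \sum_{j \in \Z/3\Z} [x_{j-1},x_j,x_{j+1}]_{p(s,j)}, \qquad s \in [r].
\end{equation}

\subsubsection{Rewrite rule}
We orient~\eqref{equ:cyclic} as
\begin{equation} \label{equ:rule}
  [a,b,c]_{p(s,j)} \;\to\; -[b,c,a]_{p(s,j+1)} - [c,a,b]_{p(s,j-1)}
\end{equation}
whenever the smallest leaf of the subtrees $a$, $b$, and $c$ lies in $b$. A
tree is {\em normal} if this rule applies nowhere in it. The order in the next
proof is a variant of the path orders of~\cite{Hof10,DK10}.

\begin{Lemma} \label{lem:terminating}
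The normal trees span $\Cyc$.
\end{Lemma}
\begin{proof}
For a tree with $n$ leaves, let $d_i$ be the length of the path from the root
to the leaf $i$, and let $\ell_i$ be its number of left steps. We show that
both trees produced by~\eqref{equ:rule} have a lexicographically smaller
sequence $(d_1,\ell_1,\dots,d_n,\ell_n)$.

Let $i$ be the smallest leaf of $b$. The leaves smaller than $i$ are outside
$a$, $b$, and $c$, so that their paths are unchanged. In $[b,c,a]$, the
integer $d_i$ has decreased by one. In $[c,a,b]$, it is unchanged and $\ell_i$
has decreased by one. Hence the rule terminates.
\end{proof}

\begin{Lemma} \label{lem:normal}
The exponential generating series of the normal trees is $N_{g,r}$.
\end{Lemma}
\begin{proof}
Decompose a tree along the path from its root to its smallest leaf. Record
each node of this path by a letter $L_i$ or $R_i$, where $\mu_i$ is its label
and the letter gives the direction of the step. The tree is determined by the
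resulting word and by the subtrees hanging from the path.

Consider an occurrence of the left member of~\eqref{equ:rule}. If its upper
node is on the path, then the smallest leaf of the tree lies in $b$, and the
word has a factor $R_i L_{i'}$ with $(i,i') \in \Pi$. Otherwise, the
occurrence lies in a hanging subtree. Therefore, a tree is normal if and only
if its word avoids these $3r$ factors and its hanging subtrees are normal.

Let $w_d$ be the number of words of length $d$ avoiding these factors. No
forbidden factor ends with a letter $R_i$, so that
$w_d = 2g\,w_{d-1} - 3r\,w_{d-2}$ for $d \geq 2$, with $w_0 = 1$ and
$w_1 = 2g$. The series $N$ of the normal trees thus satisfies
\begin{equation}
  N' = \sum_{d \geq 0} w_d\, N^d = \frac{1}{1 - 2gN + 3rN^2},
  \qquad N(0) = 0.
\end{equation}
By integrating, we obtain~\eqref{equ:N}.
\end{proof}

\subsection{Koszulity}

\begin{Theorem} \label{thm:koszul}
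A generic operad of type $(g,r)$ is Koszul if and only if $r \leq g^2/3$ or
$r \geq 5g^2/3$. When $r \leq g^2/3$, its Hilbert series is $N_{g,r}$.
\end{Theorem}
\begin{proof}
Let $\Oca$ be generic. Koszul duality exchanges $r$ and $2g^2-r$, so we can
assume that $r \leq g^2$. By Lemma~\ref{lem:anti}, $\Oca^!(4) = 0$. If
$r > g^2/3$, then $\Oca$ is not Koszul by Lemma~\ref{lem:criterion}(ii). If
$r \leq g^2/3$, then Lemmas~\ref{lem:minimal}, \ref{lem:terminating},
and~\ref{lem:normal} give
$f_\Oca \preccurlyeq f_\Cyc \preccurlyeq N_{g,r}$, and
Lemma~\ref{lem:criterion}(i) applies.
\end{proof}

For instance, when $3$ divides $g$ and $r = g^2/3$, we get
\begin{equation}
  f_\Oca(t) = \frac{1 - (1-3gt)^{1/3}}{g},
  \qquad
  \dim \Oca(n) = g^{n-1} \prod_{i=1}^{n-1} (3i-1).
\end{equation}

\section{From algebras to nilpotent operads} \label{sec:nilpotent}
We now show that nilpotent operads appear just beyond the bound of
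Proposition~\ref{prop:gs}. In this section, $A = T(U)/\langle S \rangle$ is a
quadratic algebra, where $\dim U = n \geq 1$ and $S \subseteq U \otimes U$ has
dimension $s$. We assume that $A_k = 0$ for some $k \geq 2$. We also fix a
positive integer $m$ congruent to $2$ modulo $3$, and we set $D := 4(m+1)$.

\subsection{Construction}

\subsubsection{Generators}
The generators are binary operations $\mu_{u,\theta}$, where $u$ runs over a
basis of $U$ and $\theta \in [m]$. There are $nm$ of them. We call $\theta$
the {\em color} of $\mu_{u,\theta}$.

An {\em oriented color} is a pair $d = (\theta,\mathrm{left})$ or
$d = (\theta,\mathrm{right})$. Its {\em rank} is
\begin{equation}
  \kappa(\theta,\mathrm{left}) := \theta, \qquad
  \kappa(\theta,\mathrm{right}) := m + 1 - \theta.
\end{equation}
Each element of $[m]$ is the rank of exactly two oriented colors. For
$q = \sum q_{u,u'}\, u \otimes u' \in S$ and $\theta' \in [m]$, set
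\begin{subequations}
\begin{align}
  M_{q,\theta'}^{(\theta,\mathrm{left})}(a,b;c)
    &:= \sum q_{u,u'}\, \mu_{u,\theta}(\mu_{u',\theta'}(a,b),c), \\
  M_{q,\theta'}^{(\theta,\mathrm{right})}(a,b;c)
    &:= \sum q_{u,u'}\, \mu_{u,\theta}(c,\mu_{u',\theta'}(a,b)).
\end{align}
\end{subequations}

\subsubsection{Identities}
Choose distinct positive real numbers $z_d$, one for each oriented color $d$,
and let $\zeta := e^{2i\pi/3}$. The $6m$ points $\zeta^j z_d$, with
$j \in \Z/3\Z$, are distinct. Let $L > 0$ be a real parameter. For any
polynomial $P$ of degree less than $D$, any $q \in S$, and any
$\theta' \in [m]$, consider the identity
\begin{equation} \label{equ:identity}
  \rho_{P,q,\theta'}(x_0,x_1,x_2) :=
  \sum_{j \in \Z/3\Z} \; \sum_d \;
  \frac{P(\zeta^j z_d)}{\kappa(d)^L} \;
  M^d_{q,\theta'}(x_{j+1},x_{j+2};x_j).
\end{equation}
Let $\Nil_L(A,m)$ be the operad defined by all these identities.

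\begin{Lemma} \label{lem:count}
The operad $\Nil_L(A,m)$ can be defined by $\frac{4}{3}m(m+1)s$ identities.
\end{Lemma}
\begin{proof}
The identity~\eqref{equ:identity} is linear in $P$ and in $q$. Replacing
$(x_0,x_1,x_2)$ by $(x_1,x_2,x_0)$ amounts to replacing $P(z)$ by
$P(\zeta^{-1}z)$. Under this action of $\Z/3\Z$, the polynomials of degree
less than $D$ are generated by the $D/3$ polynomials $z^{3i}(1+z+z^2)$, where
$0 \leq i < D/3$. So $(D/3)\,s\,m$ identities suffice.
\end{proof}

\subsection{Frames and active edges}

\subsubsection{Hook products}
A {\em frame} is a planar binary tree with labeled leaves in which each node
carries a color. By separating the two indices of the generators, we have
\begin{equation} \label{equ:frames}
  \Free(N) = \bigoplus_\Ffr U_\Ffr,
\end{equation}
where $\Ffr$ runs over the frames with $N$ leaves and $U_\Ffr$ is the tensor
product of one copy of $U$ for each node of $\Ffr$.

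For a node, a leaf, or a subtree $x$ of a frame, let $|x|$ be the number of
leaves that it carries. The {\em hook product} of $\Ffr$ is
\begin{equation}
  h(\Ffr) := \prod_{x \text{ node of } \Ffr} |x|.
\end{equation}
Its logarithm is the potential used by Sleator and Tarjan~\cite{ST85} to
analyze rotations in search trees. Let $\Delta_L$ be the linear automorphism
of $\Free(N)$ which multiplies each $U_\Ffr$ by $h(\Ffr)^L$.

\subsubsection{Active edges}
Let $y$ be a child of a node $x$ in a frame. Let $d(x,y)$ be the oriented
color formed by the color of $x$ and the side of $y$. The edge $(x,y)$ is
{\em active} if
\begin{equation} \label{equ:active}
  \kappa(d(x,y))\, |x| \leq (m+1)\, |y|.
\end{equation}

\begin{Lemma} \label{lem:path}
Any frame with $N \geq 2(m+1)^{k-1}$ leaves contains a downward path of $k$
nodes whose $k-1$ edges are active.
\end{Lemma}
\begin{proof}
Let $y_1$ and $y_2$ be the children of a node $x$. The ranks of $d(x,y_1)$ and
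$d(x,y_2)$ add up to $m+1$, and $|y_1| + |y_2| = |x|$. Hence the two sides
of~\eqref{equ:active} have the same sum over $y \in \{y_1,y_2\}$, and at least
one edge $(x,y)$ is active. Since ranks are at least $1$, this edge satisfies
$|y| \geq |x|/(m+1)$.

Start from the root and follow active edges. After $i \leq k-1$ steps, we
reach a subtree with at least $N/(m+1)^i \geq 2$ leaves, so that we are still
at a node.
\end{proof}

An element $e$ of $U_\Ffr$ is {\em active} if there is an active edge $(x,y)$
between two nodes of $\Ffr$ such that $e$ is the tensor product of an element
of $S$, placed on $x$ and $y$ in this order, and of basis elements of $U$,
placed on the other nodes. Let $I_L \subseteq \Free(N)$ be the component of
arity $N$ of the ideal defining $\Nil_L(A,m)$.

\begin{Lemma} \label{lem:limit}
For any active element $e$, there are elements $e_L \in \Delta_L(I_L)$ which
converge to $e$ as $L \to \infty$.
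\end{Lemma}
\begin{proof}
Let $(x,y)$ be the active edge, $q \in S$ the element placed on it, $\theta'$
the color of $y$, and $d_0 := d(x,y)$. Let $a_1$ and $a_2$ be the left and
right subtrees of $y$, and let $a_0$ be the other subtree of $x$, all with
their labels. Then $e$ is obtained by grafting
$M^{d_0}_{q,\theta'}(a_1,a_2;a_0)$ on a leaf of some tree.

Let $e_{j,d}$ be obtained by grafting $M^d_{q,\theta'}(a_{j+1},a_{j+2};a_j)$
on the same leaf, so that $e = e_{0,d_0}$. Set
$n_j := |a_{j+1}| + |a_{j+2}|$. We have
\begin{equation} \label{equ:sizes}
  n_0 = |y|, \qquad n_0 + n_1 + n_2 = 2\,|x|.
\end{equation}
In the frames of the $e_{j,d}$, the only factor of the hook product which
varies is that of the lower one of the two nodes of $M^d_{q,\theta'}$. So the
frame of $e_{j,d}$ has hook product $h_0\, n_j$, where $h_0$ is independent of
$j$ and $d$. By applying $\Delta_L$ to an instance of~\eqref{equ:identity}, we
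see that $\Delta_L(I_L)$ contains
\begin{equation} \label{equ:rescaled}
  \sum_{j,d} P(\zeta^j z_d)
  \left(\frac{n_j}{\kappa(d)}\right)^{\!L} e_{j,d}
\end{equation}
for every polynomial $P$ of degree less than $D$.

Set $\tau := n_0/\kappa(d_0)$. As $(x,y)$ is active, $\tau \geq |x|/(m+1)$.
Let $J$ be the set of the pairs $(j,d)$ such that $n_j/\kappa(d) \geq \tau$.
For a fixed $j$, this condition reads $\kappa(d) \leq n_j/\tau$, and it holds
for at most $2n_j/\tau$ oriented colors. By~\eqref{equ:sizes},
\begin{equation}
  \# J \leq \frac{2(n_0+n_1+n_2)}{\tau} = \frac{4\,|x|}{\tau}
  \leq 4(m+1) = D.
\end{equation}
The pair $(0,d_0)$ belongs to $J$. By Lagrange interpolation, there is a
polynomial $P$ of degree less than $D$ such that $P(z_{d_0}) = 1$ and
$P(\zeta^j z_d) = 0$ for all other $(j,d) \in J$. This polynomial does not
depend on $L$.

Let $e_L$ be the element~\eqref{equ:rescaled} divided by $\tau^L$. The term
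$(0,d_0)$ equals $e$, the other terms indexed by $J$ vanish, and the remaining
terms tend to $0$.
\end{proof}

\subsection{Nilpotence}

\subsubsection{Transfer from algebras to operads}

\begin{Theorem} \label{thm:transfer}
Let $A$ be a quadratic algebra with $n$ generators and $s$ relations such that
$A_k = 0$, and let $m$ be a positive integer congruent to $2$ modulo $3$. For
$L$ large enough, the operad $\Nil_L(A,m)$, which has $nm$ generators and is
defined by $\frac{4}{3}m(m+1)s$ identities, vanishes in all arities
$N \geq 2(m+1)^{k-1}$.
\end{Theorem}
\begin{proof}
The number of identities is given by Lemma~\ref{lem:count}. It is enough to
treat $N = 2(m+1)^{k-1}$. The hypothesis $A_k = 0$ means that
\begin{equation}
  U^{\otimes k} = \sum_{i=1}^{k-1}
  U^{\otimes (i-1)} \otimes S \otimes U^{\otimes (k-i-1)}.
\end{equation}
Apply this to the $k$ nodes provided by Lemma~\ref{lem:path} in a frame
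$\Ffr$. It shows that $U_\Ffr$ is spanned by active elements.
By~\eqref{equ:frames}, $\Free(N)$ has a basis formed by active elements.

By Lemma~\ref{lem:limit}, each element of this finite basis is a limit of
elements of $\Delta_L(I_L)$. Being a basis is an open condition. Hence
$\Delta_L(I_L) = \Free(N)$ for large $L$, and so $I_L = \Free(N)$.
\end{proof}

\subsubsection{Sharpness of the bound}
We use the following theorem of Iyudu and Shkarin~\cite{IS12}: over any field
and for any $n \geq 1$, there is a finite-dimensional quadratic algebra with
$n$ generators given by
\begin{equation} \label{equ:delta}
  \delta_n := \left\lfloor \frac{n^2+n}{4} \right\rfloor + 1
\end{equation}
relations.

\begin{Theorem} \label{thm:sharp}
A generic operad of type $(g,r)$ is nilpotent when
$r \geq (\sqrt{g}+3)^4/3$. Hence, the least number of identities of degree
three defining a nilpotent operad on $g$ binary operations is
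\begin{equation}
  \frac{g^2}{3} + O\!\left(g^{3/2}\right).
\end{equation}
\end{Theorem}
\begin{proof}
Set $\gamma := \sqrt{g}$ and $n := \lceil \gamma \rceil$. Let $m$ be the least
integer congruent to $2$ modulo $3$ with $m \geq \gamma$. Then $nm \geq g$,
$m \leq \gamma + 3$, and $4\delta_n \leq \gamma^2 + 3\gamma + 6$.
Theorem~\ref{thm:transfer}, applied to the algebra of Iyudu and Shkarin, gives
a nilpotent operad with $nm$ generators, defined by at most
\begin{equation}
  \frac{4}{3}\, m(m+1)\, \delta_n
  \leq \frac{(\gamma+3)(\gamma+4)(\gamma^2+3\gamma+6)}{3}
  \leq \frac{(\gamma+3)^4}{3}
\end{equation}
identities. By setting $nm-g$ generators to zero, we obtain a nilpotent operad
with $g$ generators and no more identities. The first assertion now follows
from Lemma~\ref{lem:minimal}, and the second one from
Proposition~\ref{prop:gs}.
\end{proof}

By Theorems~\ref{thm:koszul} and~\ref{thm:sharp}, the Hilbert series of a
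generic operad of type $(g,r)$ is the algebraic series $N_{g,r}$ when
$r \leq g^2/3$, and is a polynomial when $r \geq (\sqrt{g}+3)^4/3$. This
confirms the expectation of~\cite{KP15} for these operads, apart from
$O(g^{3/2})$ values of $r$.

\section{Nonsymmetric operads} \label{sec:ns}
A nonsymmetric binary and quadratic operad with $g$ generators and $r$
independent relations is given by identities whose variables always appear in
their natural order. Its symmetrization has type $(g,r)$. It has the same
Hilbert series, and it is Koszul, or nilpotent, if and only if the
nonsymmetric operad is. These operads form a Grassmannian inside $\Gca(g,r)$,
and Koszul duality preserves this family. We define {\em generic nonsymmetric}
operads by minimizing dimensions on this Grassmannian.

\subsection{First properties}

\begin{Proposition} \label{prop:ns}
A generic nonsymmetric operad with $g$ generators and $r$ relations is
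\begin{enumerate}
\item[(i)] Koszul if $r \leq g^2/4$ or $r \geq 7g^2/4$;
\item[(ii)] not Koszul if $g^2/3 < r < 5g^2/3$;
\item[(iii)] nilpotent if $r \geq 2\delta_g$.
\end{enumerate}
\end{Proposition}
\begin{proof}
For (i) and (ii), we can assume by duality that $r \leq g^2$. The
identities~\eqref{equ:anti} are nonsymmetric, so the proof of
Lemma~\ref{lem:anti} gives $\Oca^!(4) = 0$. Then
Lemma~\ref{lem:criterion}(ii) proves (ii).

For (i), choose $r$ pairs $(i,j)$ with $i \leq \lfloor g/2 \rfloor < j$, and
impose $\mu_i(\mu_j(x_1,x_2),x_3) = 0$ for these pairs. Decompose the nonzero
trees along the path to their leftmost leaf. As in Lemma~\ref{lem:normal},
their series satisfies $N = t/(1-gN+rN^2)$. Thus $N = N_{g,r}$, and
Lemma~\ref{lem:criterion}(i) applies.

For (iii), impose the $\delta_g$ relations of the algebra
of~\eqref{equ:delta} between a node and its left child, and also between a
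node and its right child. Every tree with a long enough path then vanishes.
\end{proof}

For instance, let $\Qca$ be the disjoint union of two chains of $g/2$
elements. By~\cite{Gir16}, the operad $\As(\Qca)$ is Koszul and has $g^2-g$
relations. By (ii), it loses this property under a generic deformation of its
relations.

\subsection{A stronger bound}
We show that Theorem~\ref{thm:sharp} fails for nonsymmetric operads. Let
$\Oca$ be a nonsymmetric operad with relations
\begin{equation} \label{equ:ns_relations}
  \sum_{i,j} \alpha^s_{i,j}\, \mu_i(\mu_j(x_1,x_2),x_3)
  + \sum_{i,j} \beta^s_{i,j}\, \mu_i(x_1,\mu_j(x_2,x_3)),
  \qquad s \in [r].
\end{equation}

\subsubsection{The algebra of multiplications}
Let $B$ be the quadratic algebra with generators $L_i$ and $R_i$,
$i \in [g]$, and with the three families of relations
\begin{equation} \label{equ:B}
  \sum_{i,j} \alpha^s_{i,j} L_i L_j, \qquad
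  \sum_{i,j} \left(\alpha^s_{i,j} L_i R_j + \beta^s_{i,j} R_i L_j\right),
  \qquad
  \sum_{i,j} \beta^s_{i,j} R_i R_j,
\end{equation}
where $s \in [r]$. Let $C$ be the algebra generated by the $L_i$ subject to
the first family, and $C'$ the algebra generated by the $R_i$ subject to the
last one. Both map to $B$, and both are quotients of $B$.

\begin{Lemma} \label{lem:B}
If $\Oca$ is nilpotent, then $B$ is finite-dimensional.
\end{Lemma}
\begin{proof}
On the space $B \oplus \C \xi$, set $\mu_i(b,\xi) := L_i b$ and
$\mu_i(\xi,b) := R_i b$ for $b \in B$, and let $\mu_i$ vanish on
$B \times B$ and on $(\xi,\xi)$. Evaluate~\eqref{equ:ns_relations} on
arguments taken in $B \cup \{\xi\}$. If the number of arguments in $B$ is not
one, every term vanishes. Otherwise, according to the position of this
argument, we get one of the relations~\eqref{equ:B} multiplied by it. So we
have defined an $\Oca$-algebra. Every word of length $n-1$ in the generators
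of $B$ is the value of an element of $\Oca(n)$ on the unit of $B$ and $n-1$
copies of $\xi$. Hence $\Oca(n) = 0$ implies $B_{n-1} = 0$.
\end{proof}

\begin{Lemma} \label{lem:B_inequality}
If $B$ is finite-dimensional, then for all real $t > 0$,
\begin{equation} \label{equ:B_inequality}
  \frac{1}{\Hca_C(t)} + \frac{1}{\Hca_{C'}(t)} + r t^2 > 1.
\end{equation}
\end{Lemma}
\begin{proof}
All the graded spaces below are finite-dimensional, and we evaluate their
Hilbert series at $t$. Write $C_+$ for the part of positive degree of $C$, and
similarly for $C'$ and $B$. Set $\Omega := B \otimes_C C_+$ and
$\Omega' := B \otimes_{C'} C'_+$.

For any quadratic algebra $E = T(W)/\langle S \rangle$, the sequence
\begin{equation} \label{equ:standard}
  E \otimes S \to E \otimes W \to E_+ \to 0
\end{equation}
is exact. Applied to $C$, it shows that $\Omega$ is the free $B$-module on the
$L_i$ divided by the first family of~\eqref{equ:B}. The same holds for
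$\Omega'$ with the $R_i$ and the last family. Applied to $B$, it then shows
that $B_+$ is the quotient of $\Omega \oplus \Omega'$ by the submodule
generated by the $r$ relations of the second family. Hence
\begin{equation} \label{equ:first}
  \Hca_B - 1 \geq \Hca_\Omega + \Hca_{\Omega'} - r t^2\, \Hca_B.
\end{equation}

Let $T_i := \Tor_i^C(B,\C)$. A minimal presentation
$T_1 \otimes C \to T_0 \otimes C \to B \to 0$ of the right $C$-module $B$
gives $\Hca_B \geq (\Hca_{T_0} - \Hca_{T_1})\, \Hca_C$. The exact sequence
$0 \to T_1 \to \Omega \to B \to T_0 \to 0$ therefore gives
\begin{equation}
  \Hca_\Omega = \Hca_B - \Hca_{T_0} + \Hca_{T_1}
  \geq \Hca_B \left(1 - \frac{1}{\Hca_C}\right).
\end{equation}
The same holds for $\Omega'$ and $C'$. By substituting in~\eqref{equ:first},
we obtain
\begin{equation}
  \Hca_B \left(\frac{1}{\Hca_C} + \frac{1}{\Hca_{C'}} + r t^2 - 1\right)
  \geq 1,
\end{equation}
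which implies~\eqref{equ:B_inequality}.
\end{proof}

\subsubsection{Failure of sharpness}

\begin{Theorem} \label{thm:ns}
A nonsymmetric binary and quadratic operad with $g$ generators and
$r \leq 11g^2/32$ relations is not nilpotent. In particular, when
$g^2/3 < r \leq 11g^2/32$, a generic nonsymmetric operad is neither nilpotent
nor Koszul.
\end{Theorem}
\begin{proof}
Assume that the operad is nilpotent. By Lemma~\ref{lem:B}, the algebras $B$,
$C$, and $C'$ are finite-dimensional. Let $\sigma g^2$ be the dimension of the
space of relations of $C$, so that $\sigma \leq 11/32$, and set
$c_d := g^{-d} \dim C_d$. We have $c_0 = c_1 = 1$ and $c_2 = 1 - \sigma$.
By~\eqref{equ:standard}, $c_d \geq c_{d-1} - \sigma c_{d-2}$, whence
\begin{equation}
  c_3 \geq 1 - 2\sigma, \qquad c_4 \geq 1 - 3\sigma + \sigma^2.
\end{equation}
Therefore,
\begin{equation}
  \Hca_C(1/g) \geq (1-\sigma)(5-\sigma)
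  \geq \frac{21}{32} \cdot \frac{149}{32} = \frac{3129}{1024},
\end{equation}
and the same bound holds for $C'$. At $t = 1/g$, the left member
of~\eqref{equ:B_inequality} is thus at most $2048/3129 + 11/32$. This is less
than $1$, because $2048 \cdot 32 = 65536 < 65709 = 21 \cdot 3129$. We have
contradicted Lemma~\ref{lem:B_inequality}. The last assertion follows from
Proposition~\ref{prop:ns}(ii).
\end{proof}

\section*{Conclusion and open questions}
The constant $1/3$ plays for quadratic operads the role that $1/4$ plays for
quadratic algebras. It is the exact threshold for generic Koszulity, and the
asymptotic threshold for nilpotence. Both results are obtained with identities
that permute their variables, and the second one is false without such
identities.
\medskip

Our nilpotence theorem leaves open a window of $O(g^{3/2})$ values of $r$. We
do not know whether a generic operad is nilpotent for every $r > g^2/3$.
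\medskip

For nonsymmetric operads, the two thresholds are different and we have
determined neither. Asymptotically, the least density $r/g^2$ of a nilpotent
operad lies between $11/32$ and $1/2$. Generic Koszulity is undecided for
$g^2/4 < r \leq g^2/3$, the first case being $g = r = 3$. It would also be
interesting to know whether the generic Hilbert series is algebraic in the
range of Theorem~\ref{thm:ns}, as expected in~\cite[Expectation~2]{KP15}.

\end{document}
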